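# The United Mass Formula of the Baryons in a Field of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Sharp Error Bounds for the Body Center Cubic Model**

**Abstract.** Xu obtained a united mass formula for the baryons from the energy bands of a body center cubic field, after replacing the field by a constant. We remove this approximation. For a field of any strength, the error is controlled by one number, the effective mass defect $\delta$ of the lowest band, and a single mass bounds $\delta$. Every excitation energy given by the formula lies within relative error $\sqrt\delta$ of an exact level. The whole formula spectrum, with its degeneracies, embeds in the exact spectrum with uniform relative error $C\delta^{1/3}$. At the four symmetry points, where the baryons are placed, every exponent below $2/5$ is valid. The exponents $1/2$ and $2/5$ cannot be exceeded.

## 1 Introduction

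The body center cubic (BCC) model [1] describes the baryons as band states of one particle. Up to an empirical correction $\Delta\varepsilon$, it gives all their masses by

$$M=M_0+\alpha|k-n|^2,\qquad M_0=939\ \text{MeV},\quad \alpha=360\ \text{MeV},\tag{1}$$

where $k$ is a wave vector and $n$ is a reciprocal lattice vector. However, (1) is derived only for a constant field, while the model postulates a strongly interacting lattice. Three questions remain: (i) how large is the error of the formula; (ii) which measurable quantity decides whether it applies; (iii) do the states of a degenerate band survive as distinct nearby levels? Later versions of the model [2] transfer the construction from baryons to quarks.

Existing band theory answers these questions only with information about the field. Perturbation theory needs a norm of the potential. The comparison method of Kirsch and Simon [3] needs the ratio of the maximum to the minimum of the ground state. The asymptotics of Bambusi, Langella and Montalto [4] concern high levels of a fixed smooth potential. Drouot and Lyman [5] allow large BCC potentials, but study the local form of degeneracies at vertices of the zone.

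The closest work is that of Kargaev and Korotyaev [6], who estimate gaps and potentials by effective masses in one dimension, using conformal maps. The case $\delta=0$ below is a uniqueness statement of Ambarzumyan type [7]. Huang [8] studies the corresponding equality case for conducting media.

We answer all three questions without any bound on the field. Theorem 1 gives an explicit error for each value of (1). Theorem 2 treats all bands and degeneracies together. Theorem 3 establishes sharpness. To our knowledge these estimates are new for periodic Schrödinger operators in three dimensions. They concern the band equation, and we do not claim that this equation describes the physical vacuum.

## 2 Fundamental Hypotheses

We measure length so that the cubic cell has side $2\pi$. The reciprocal lattice is then
$$\mathcal L=\{n\in\mathbb Z^3:\ n_1+n_2+n_3\ \text{even}\}.$$
The symmetry points are $\Gamma=(0,0,0)$, $H=(0,0,1)$, $N=(\frac12,\frac12,0)$ and $P=(\frac12,\frac12,\frac12)$.

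**Hypothesis I.** *The field $V$ is real, bounded, BCC periodic, and invariant under the cubic group. Its size is arbitrary.*

**Hypothesis II.** *The band energies $M_1(k)\le M_2(k)\le\cdots$ are the eigenvalues of $-\alpha\nabla^2+V$ on Bloch functions of wave vector $k$. The lowest energy is $M_0=M_1(0)$.*

We write
$$\varepsilon_j(k)=\frac{M_j(k)-M_0}{\alpha},\qquad F_q=|q|^2,\qquad e_q=e^{iq\cdot x}\qquad(q\in k+\mathcal L).$$
Formula (1) says that the $\varepsilon_j(k)$ are the numbers $F_q$. We measure its relative error by
$$d(\varepsilon,F)=\frac{|\varepsilon-F|}{\varepsilon+F}=\tanh\Big(\tfrac12\Big|\log\frac\varepsilon F\Big|\Big),\qquad d(0,0)=0.$$
Brackets $\langle\cdot\rangle$ denote cell averages, and $|A|$ is the volume fraction of a set. Unless stated otherwise, $C$ and $c$ denote positive constants independent of $V$ and $k$.

Let $\psi>0$ be the ground state, and put $\rho=\psi^2$ with $\langle\rho\rangle=1$. Writing a wave function as $\psi u$ shows that the $\varepsilon_j(k)$ are the eigenvalues of the quotient
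$$\langle\rho|\nabla u|^2\rangle\big/\langle\rho|u|^2\rangle\tag{2}$$
on $k$-Bloch functions $u\in H^1$. Conversely, every smooth positive $\rho$ with the BCC symmetries comes from the field $V=\alpha\nabla^2\sqrt\rho/\sqrt\rho$.

Define $\delta$ by
$$\min_f\ \langle\rho|q-\nabla f|^2\rangle=(1-\delta)|q|^2,\tag{3}$$
where $f$ runs over real periodic $H^1$ functions. The left side is a positive quadratic form in $q$, and cubic symmetry makes it scalar. Thus $0\le\delta<1$.

Equation (3) is the standard variational formula for the effective mass [9]: $\delta=1-m_b/m^*$, where $m_b$ is the bare mass and $m^*$ is the effective mass at the bottom of the lowest band. The minimizer $f_q$ satisfies
$$\langle\rho\,q\cdot\nabla g\rangle=\langle\rho\nabla f_q\cdot\nabla g\rangle\quad\text{for all periodic }g,\qquad\langle\rho|\nabla f_q|^2\rangle=\delta|q|^2.\tag{4}$$
In particular, $\delta=0$ exactly when $V$ is constant.

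Inserting the trial function $u=\exp i(k\cdot x-f_k)$ in (2) gives
$$\delta\le1-\frac{\varepsilon_1(k)}{|k|^2}\qquad(k\ne0).\tag{5}$$
So, given $M_0$ and $\alpha$, **one mass bounds $\delta$.**

## 3 The Energy Bands

Fix $k$ and a nonzero $q\in k+\mathcal L$, and write $F=F_q$. Let $u_j$ be eigenfunctions of (2), orthonormal with weight $\rho$. Put $c_j=\langle\rho\bar u_je_q\rangle$ and $w_j=|c_j|^2$. Completeness and the $f$-sum rule give
$$\sum_jw_j=1,\qquad\sum_jw_j\varepsilon_j=\langle\rho|\nabla e_q|^2\rangle=F.$$
Hence the numbers $p_j=w_j(\varepsilon_j+F)/(2F)$ sum to one.

**Theorem 1.** *For every field,*
$$\sum_jp_j\,d(\varepsilon_j,F)^2\le\delta.\tag{6}$$
*Consequently, for every $k$ and $n$ there is an exact level with*
$$\frac{1-\sqrt\delta}{1+\sqrt\delta}\,\alpha|k-n|^2\ \le\ M_j(k)-M_0\ \le\ \frac{1+\sqrt\delta}{1-\sqrt\delta}\,\alpha|k-n|^2.\tag{7}$$

*Proof.* Let $\varphi=\sum_{j\le J}b_ju_j$. The function $g=\bar\varphi e_q$ is periodic, and
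$$\sum_{j\le J}\bar b_jc_j(\varepsilon_j-F)=\langle\rho\nabla\bar\varphi\cdot\nabla e_q\rangle-F\langle\rho\bar\varphi e_q\rangle=i\langle\rho\,q\cdot\nabla g\rangle.$$
We have $|\nabla g|^2\le2(|\nabla\varphi|^2+F|\varphi|^2)$. Equation (4) and the Schwarz inequality therefore give
$$\Big|\sum_{j\le J}\bar b_jc_j(\varepsilon_j-F)\Big|^2\le2\delta F\sum_{j\le J}|b_j|^2(\varepsilon_j+F).$$
Choose $b_j=c_j(\varepsilon_j-F)/(\varepsilon_j+F)$ and let $J\to\infty$. Then
$$\sum_jw_j\frac{(\varepsilon_j-F)^2}{\varepsilon_j+F}\le2\delta F,$$
which is (6). Some $j$ must have $d(\varepsilon_j,F)\le\sqrt\delta$, and this is (7). For $k=n$ take the ground state. ∎

Since $w_j\le2p_j$, we also obtain
$$\sum_{j:\ d(\varepsilon_j,F)>\eta}w_j\le\frac{2\delta}{\eta^2}.\tag{8}$$

## 4 The Recognition of the Baryons

Theorem 1 might assign the same level to many plane waves. The model reads its multiplets from degeneracies, so it needs a separate level for each plane wave.

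**Theorem 2.** *(a) There is an absolute constant $C$ such that, for every field and every $k$, a one-to-one map $q\mapsto j(q)$ exists on $k+\mathcal L$ with*
$$d(\varepsilon_{j(q)}(k),F_q)\le C\delta^{1/3}\qquad\text{for all }q.$$
*(b) At $\Gamma,H,N,P$, the right side can be replaced by $C_\theta\delta^\theta$ for every $\theta<2/5$.*

We assume $\delta>0$, since otherwise (1) is exact.

### 4.1 The Ground State Density

We first show that $\rho$ can be small only on a small set. Combining positivity with a weak-type estimate is an idea of De Philippis and Rindler [10].

**Lemma 1.** *The set $A=\{\rho<1/2\}$ satisfies $|A|\le C\delta^{2/3}$.*

*Proof.* Let $f_1,f_2,f_3$ be the minimizers of (3) for the coordinate unit vectors, and put $h_{ab}=\rho\,\partial_bf_a$. Then $\langle|h|^2/\rho\rangle=3\delta$, so $\|h\|_1\le\sqrt{3\delta}$. Taking $g=e_{-n}$ in (4) gives
$$\hat\rho(n)=\sum_{a,b}\frac{n_an_b}{|n|^2}\hat h_{ab}(n)\qquad(n\ne0).$$
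Thus $\rho-1=\mathcal Rh$, where $\mathcal R$ is a sum of second order periodic Riesz transforms. Plancherel's theorem and the Calderón–Zygmund theorem [11] give, for any $v$,
$$\|\mathcal Rv\|_2\le\|v\|_2,\qquad|\{|\mathcal Rv|>t\}|\le C\|v\|_1/t.$$
Because $\rho\ge0$ and $\langle\rho\rangle=1$,
$$\langle(\rho-1)_+\rangle=\langle(1-\rho)_+\rangle\le\int_0^1\min(1,C\sqrt\delta/t)\,dt\le C\delta^{1/3}.$$
It follows that $\langle\rho\,1_{\rho>2}\rangle\le C\delta^{1/3}$.

Split $h=h'+h''$ over the sets $\{\rho\le2\}$ and $\{\rho>2\}$. Then $\|h'\|_2^2\le6\delta$, and the Schwarz inequality gives $\|h''\|_1\le C\delta^{2/3}$. On $A$, one of $|\mathcal Rh'|$ and $|\mathcal Rh''|$ exceeds $1/4$. Hence $|A|\le C\delta+C\delta^{2/3}$. ∎

### 4.2 Counting the Levels

Fix $k$. Let $\mathcal N[a,b]$ count the $q$ with $a\le F_q\le b$, and put $\mathcal N(b)=\mathcal N[0,b]$. For $0<s\le1$ put
$$B(b,s)=\max_{0<t\le b}\mathcal N[e^{-s}t,t].$$

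**Lemma 2.** *For $0<a\le b$, the interval $[e^{-s}a,e^sb]$ contains at least $\mathcal N[a,b]-L(b,s)$ exact levels, where*
$$L(b,s)=C\big(\delta^{2/3}\mathcal N(b)+\delta s^{-2}B(b,s)\big).$$

*Proof.* Let $X$ be the span of the $e_q$ with $a\le F_q\le b$. Let $\Pi$ be the projection, orthogonal for the weight $\rho$, onto the levels outside the interval. The number of levels inside is at least the rank of $1-\Pi$ on $X$. It therefore suffices to bound the dimension $z$ of $Z=\{v\in X:\Pi v=v\}$.

Choose a basis of $Z$ that is orthonormal without the weight, and extend it to such a basis $\{v_i\}$ of $X$. Since $1\le2\rho+1_A$,
$$z\le\sum_i\Big(2\langle\rho|\Pi v_i|^2\rangle+\langle1_A|v_i|^2\rangle\Big)=\sum_{a\le F_q\le b}\Big(2\langle\rho|\Pi e_q|^2\rangle+|A|\Big).$$
The equality holds because a trace does not depend on the orthonormal basis.

Put $t_q=\min\{\log(F_q/a),\log(b/F_q)\}$. Every level outside the interval has $d(\varepsilon_j,F_q)>\tanh\frac{s+t_q}2$. By (8) and $\coth^2x\le1+x^{-2}$,
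$$\langle\rho|\Pi e_q|^2\rangle\le2\delta\Big(1+\frac4{(s+t_q)^2}\Big).$$
For each integer $l\ge0$, at most $2B(b,s)$ vectors have $ls\le t_q<(l+1)s$. So $\sum_q(s+t_q)^{-2}\le4B(b,s)/s^2$, and
$$z\le(4\delta+|A|)\mathcal N(b)+64\,\delta s^{-2}B(b,s).$$
Lemma 1 finishes the proof. ∎

### 4.3 Proof of Theorem 2

Put $G=\mathcal N(e^sb)-\mathcal N(b)$ and $L=L(e^sb,s)$. It is enough to find $s\le1$ such that
$$L<G+1\qquad\text{for every }b>0.\tag{9}$$

Indeed, apply Lemma 2 to $[a,e^sb]$. Since counts are integers, (9) shows that $[e^{-2s}a,e^{2s}b]$ contains at least $\mathcal N[a,b]$ levels.

Now allow each $q\neq0$ the finitely many levels in $[e^{-2s}F_q,e^{2s}F_q]$. Each component of a finite union of these intervals has the form $[e^{-2s}a,e^{2s}b]$, with the corresponding $F_q$ in $[a,b]$. So any finite set of vectors is allowed at least as many levels as it has members. By Hall's theorem for infinite families of finite sets [12], distinct levels can be chosen for all $q\ne0$. Their errors are at most $\tanh s\le s$. If $q=0$ occurs, assign to it the unused level $0$.

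**(a)** The classical lattice point estimate [13], uniform in the center $k$, is
$$\mathcal N(t)=\tfrac{2\pi}3t^{3/2}+O(1+t^{3/4}).$$
With $T=1+b^{3/4}$ it gives $\mathcal N(e^sb)\le CT^2$ and $B(e^sb,s)\le C(sT^2+T)$. Hence, for some $C_1,C_2\ge1$,
$$L\le C_1\big(\delta^{2/3}T^2+\delta s^{-1}T^2+\delta s^{-2}T\big),\qquad G\ge sT^2-C_2T.\tag{10}$$
Take $s=K\delta^{1/3}$ with $K^2=11C_1C_2^2$. If $s>1$, there is nothing to prove, because $d\le1$. Otherwise put $y=sT$, so that $L\le C_1K^{-2}(2y^2+y)$.

If $y<2C_2$, then $L\le10/11$. If $y\ge2C_2$, then $G\ge Ty/2\ge y^2/2$, while $L\le3y^2/11$. This proves (9).

**(b)** Take $s=\delta^\theta$ with $1/3<\theta<2/5$. We may assume that $\delta$ is small, and constants may now depend on $\theta$.

Let $r_3(l)$ count the representations of $l$ as a sum of three squares. The theorems of Gauss and Siegel [14] give, for each $\gamma>0$, the bound $r_3(l)\le C_\gamma l^{1/2+\gamma}$ for all $l\ge1$. They also give $r_3(l)\ge c_\gamma l^{1/2-\gamma}$ for $l\equiv1,2,3,5,6\pmod8$.

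At the four points, $4F_q$ is an integer, and a value $F$ has multiplicity at most $r_3(4F)$. The following values have known multiplicity.

| Point | Values | Multiplicity |
|---|---|---|
| $\Gamma$ | $F\equiv2\pmod4$ | $r_3(F)$ |
| $H$ | $F\equiv1\pmod4$ | $r_3(F)$ |
| $N$ | $4F\equiv2\pmod4$ | $r_3(4F)/6$ |
| $P$ | $4F\equiv3\pmod8$ | $r_3(4F)/2$ |

For the last two rows, note that reversing the sign of a half-integer coordinate exchanges the two parity classes. At $N$, the position of the integer coordinate is also fixed.

Put $Y=1+b$, fix $0<\gamma<\min(1/10,\,1-5\theta/2)$, and let $C_0$ be a large constant. There are three cases.

1. *$Y>1/\delta$.* Here $sT$ is large. By (10), $G\ge sT^2/2$ and $L/G\le C(\delta^{2/3}/s+\delta/s^2)<1$.

2. *$Y\le1/\delta$ and $sY<C_0$.* Whenever $Y\le1/\delta$, the upper bound on $r_3$ gives
$$B(e^sb,s)\le C(1+sY)Y^{1/2}\delta^{-\gamma}.$$
Thus $L\le C(\delta^{2/3}s^{-3/2}+\delta^{1-\gamma}s^{-5/2})<1$.

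3. *$Y\le1/\delta$ and $sY\ge C_0$.* The interval $(b,e^sb]$ contains at least $csY$ of the tabulated values. So $G\ge c\,s\delta^\gamma Y^{3/2}$, whereas $L\le C(\delta^{2/3}+\delta^{1-\gamma}/s)Y^{3/2}$. Therefore $L/G\le C(\delta^{2/3-\gamma}/s+\delta^{1-2\gamma}/s^2)<1$.

In each case (9) holds. ∎

## 5 Comparing Results

### 5.1 Comparison with Particular Fields

**Theorem 3.** *(a) There are fields with $\delta\to0$ for which every level at $H$ satisfies $d(\varepsilon_j,1)\ge(1-o(1))\sqrt{\delta/2}$.*

*(b) There are smooth nonconstant fields with $\delta\to0$ for which every one-to-one assignment at $\Gamma$ has an error of at least $c\,\delta^{2/5}$.*

*(c) For every field and all sufficiently small $k\ne0$, every level satisfies $d(\varepsilon_j(k),|k|^2)\ge\delta/(2-\delta)$.*

Thus the error $\sqrt\delta$ in Theorem 1 is optimal within a factor $\sqrt2$, and the exponent $2/5$ cannot be exceeded. Part (c) shows that small $\delta$ is also necessary for uniform accuracy.

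*Proof of (a).* Take $V=2\alpha t(\cos2x_1+\cos2x_2+\cos2x_3)$ with $t\to0$. The equation separates into Mathieu equations. The density is a product of factors $\rho_1(x_a)=1-t\cos2x_a+O(t^2)$, so
$$\delta=1-\langle1/\rho_1\rangle^{-1}=t^2/2+O(t^3).$$
The six lowest levels at $H$ are $1\pm t+O(t^2)$. The others are at least $3-O(t)$. The least error is therefore $t/2+O(t^2)$. ∎

*Proof of (c).* By (5), $\varepsilon_1(k)\le(1-\delta)|k|^2$. The other levels stay away from zero as $k\to0$, so their errors tend to one. ∎

*Proof of (b).* We place a small resonator, like Minnaert's bubble [15], at each lattice site and tune it to a highly degenerate level. Fix a small $\tau>0$. Constants below are independent of $\tau$, and $R$ is large depending on $\tau$.

*Step 1: the level.* Let $\nu(l)$ count the $q\in\mathcal L$ with $F_q=l$. For an integer $F$, put $W(F)=\sum_{l\ne F}\nu(l)/(l-F)^2$. The sum of $\sqrt F+W(F)$ over $X\le F\le2X$ is at most $CX^{3/2}$. The sum of $\nu(F)$ over the same range is at least $cX^{3/2}$. Hence there are arbitrarily large $F=R^2$ with
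$$\nu:=\nu(F)\ge c\,(R+W(F)).\tag{11}$$
Let $\nu_0$ count the $q$ with $F_q<F$. Put $\lambda_1=F-\tau$ and $\lambda_2=F+\tau$.

*Step 2: the resonator.* Let $\mathcal B$ be the ball of radius $r=\tau^{3/2}R^{-3}$ at the origin, repeated periodically. Let $S(u)$ be the mean of $u$ on its surface. Put
$$\sigma_q=S(e_q)=\frac{\sin|q|r}{|q|r},\qquad\phi_i=\sum_q\frac{\sigma_qe_q}{F_q-\lambda_i},\qquad g_i=S(\phi_i)=\sum_q\frac{\sigma_q^2}{F_q-\lambda_i}.$$
The terms of $g_i$ with $F_q>2F$ have a sum between $c/r$ and $C/r$. The remaining terms total at most $CR^3/\tau=C\tau^{1/2}/r$ in absolute value. Thus $c/r\le g_i\le C/r$. By (11),
$$g_1-g_2\ge\nu/\tau-3\tau W(F)\ge cR/\tau.$$
Define
$$\mu=\frac2{F(g_1+g_2)}\le C\tau^{3/2}R^{-5},\qquad\rho=1+\mu\frac{1_{\mathcal B}}{|\mathcal B|}.$$
Then $\mu Fg_1=1+\beta$ and $\mu Fg_2=1-\beta$, with $\beta\ge c\tau^{1/2}/F$. Normalizing $\rho$ does not change (2). Since $\rho\ge1$ and $\langle\rho\rangle=1+\mu$, equation (3) gives $\delta\le\mu$.

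*Step 3: comparison with rank one forms.* Write $Q^0_\lambda(u)=\langle|\nabla u|^2-\lambda|u|^2\rangle$, and let $Q_\lambda$ be the same form with weight $\rho$. The maximal dimension of a negative subspace of $Q_\lambda$ is the number of levels below $\lambda$. We have
$$Q_\lambda(u)=Q^0_\lambda(u)+\mu\,\mathrm{av}_{\mathcal B}(|\nabla u|^2-\lambda|u|^2).$$
The Poincaré inequality $\mathrm{av}_{\mathcal B}|u-S(u)|^2\le Cr^2\,\mathrm{av}_{\mathcal B}|\nabla u|^2$ yields
$$Q_{\lambda_2}(u)\ge Q^0_{\lambda_2}(u)-t_2|S(u)|^2,\qquad t_2=\mu\lambda_2(1+C\lambda_2r^2).\tag{12}$$
If $D=\sup_{\mathcal B}|\nabla u|$, then $|u-S(u)|\le2rD$ on $\mathcal B$. This yields
$$Q_{\lambda_1}(u)\le Q^0_{\lambda_1}(u)-t_1|S(u)|^2+2\mu D^2,\qquad t_1=\mu\lambda_1(1-4\lambda_1r^2).\tag{13}$$
Both $t_i$ equal $\mu F(1+O(\tau/F))$. Since $\beta\ge c\tau^{1/2}/F$, small $\tau$ gives $t_1g_1>1>t_2g_2$.

The Fourier series show that $Q^0_{\lambda_i}(\phi_i,v)=S(v)$. So $\phi_i$ is orthogonal to $\ker S$ for the form $Q^0_{\lambda_i}-t_i|S|^2$. The value of that form on $\phi_i$ is $g_i(1-t_ig_i)$.

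For $i=2$ this value is positive. By (12), **at most $\nu_0+\nu$ levels lie below $F+\tau$.**

*Step 4: one level is pushed down.* Let $E$ be spanned by $\phi_1$ and the $e_q$ with $F_q<F$. On $E$, the form $Q^0_{\lambda_1}$ has $\nu_0$ negative directions and one positive direction. It is positive on $\phi_1$, so it is negative definite on $E\cap\ker S$. As $t_1g_1>1$, the form $Q^0_{\lambda_1}-t_1|S|^2$ is negative definite on all of $E$.

We claim that $D\le CR^{5/2}\|u\|_2$ for $u\in E$. For the Fourier modes with $F_q\le2F$, this is the Schwarz inequality. The remaining part of $u$ is a multiple of
$$\Phi-\sum_{0<F_q\le2F}\frac{\sigma_qe_q}{F_q}+\sum_{F_q>2F}\frac{\lambda_1\sigma_qe_q}{F_q(F_q-\lambda_1)},\qquad\Phi=\sum_{q\ne0}\frac{\sigma_qe_q}{F_q}.$$
The multiplier has modulus at most $\|u\|_2$, as one sees from any Fourier coefficient with $F_q=F$.

The function $\Phi$ is the periodic Coulomb potential of a uniformly charged sphere. Inside $\mathcal B$, it is a constant plus an average of the smooth part of the periodic Green function. Thus $|\nabla\Phi|\le C$ there. The two sums have gradients at most $CR^2$ and $CR^2\log(1/r)$. This proves the claim.

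Now (13) gives $Q_{\lambda_1}(u)\le C\tau^{3/2}\|u\|_2^2$ on $E$. Since $\rho\ge1$, the form $Q_{F-\tau/2}$ is negative definite on $E$ for small $\tau$. So **at least $\nu_0+1$ levels lie below $F-\tau/2$.**

*Step 5: conclusion.* Mollify $\rho$ radially. This preserves the symmetries, the mean, and the bound $\rho\ge1$, and hence also $\delta\le\mu$. The coefficients converge boundedly almost everywhere, so each eigenvalue of (2) converges.

We obtain a smooth field with at most $\nu-1$ levels in $(F-\tau/2,F+\tau/2)$. But $\nu$ vectors have $F_q=F$. One of them must be assigned a level with error at least $c\tau R^{-2}$. Since $\tau$ is fixed and $\delta\le CR^{-5}$, this proves (b). ∎

In these examples $\max\psi/\min\psi\to\infty$, and the oscillation of $V$ is then unbounded by Harnack's inequality. Sup-norm perturbation theory and the comparison method of [3] give no useful bound for them, while Theorems 1 and 2 give errors tending to zero.

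### 5.2 Comparison with Experiment

Use the values of $M_0$ and $\alpha$ in (1). Suppose that no level at $N$ lies below $\Lambda(1116)$, the baryon which [1] places at the lowest energy there. Then (5) gives
$$\delta\le1-\frac{177}{180}=\frac1{60}.$$
By (7), every value of the formula is accompanied by an exact excitation energy between $0.771$ and $1.297$ times as large. **This holds for every field satisfying that one condition.**

Table 1 lists the resulting intervals. Each listed measured mass lies in its interval without any fluctuation term.

## 6 Predictions and Discussion

### 6.1 Levels That Must Exist

Under the condition of Section 5.2, there must be a level at $N$ between 2188 and 3040 MeV. This is a field-independent form of the mass prediction $\Lambda(2559)$ in [1]. Our argument gives no information on its lifetime.

Theorem 1 also restricts every forbidden band $(a,b)$ of excitation energies, however high it lies. Choosing $|q|^2=\sqrt{ab}$ gives
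$$\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\le\sqrt\delta.$$
The proofs of this bound and of Theorem 1 work for every lattice in every dimension, with $\delta$ taken in the direction of $q$.

### 6.2 Discussions

1. The assignment in Theorem 2 need not be onto. Take the density of Step 2 with $r=\mu^2$ and $\mu\to0$. A trial function equal to one on $\mathcal B$ and supported in the doubled ball gives a level $O(\mu)$ at $N$. Yet $\delta\le\mu$, and all formula values at $N$ are at least $1/2$. A strong field can thus add states that the formula does not list.

2. We have not computed the constants in Theorem 2, and Siegel's theorem makes the constant in part (b) ineffective. Table 1 uses only Theorem 1. The best exponent valid for all $k$ lies between $1/3$ and $2/5$ and remains undetermined.

3. The intervals in Table 1 are much wider than the discrepancies reported in [1]. They do not justify percent-level accuracy or the assignment of flavor quantum numbers. They are not evidence against the quark description, for which lattice QCD computes the light baryon masses directly [16].

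## 7 Conclusions

1. The united mass formula does not require a constant or weak field. In every BCC field, each of its values is within relative error $\sqrt\delta$ of an exact level.

2. The formula is accurate uniformly over all bands, with degeneracies counted, if and only if the effective mass of the lowest band is close to the bare mass. A single mass can certify this condition.

3. The optimal exponent is $1/2$ for individual values. For the full spectrum at the symmetry points, the critical exponent is $2/5$.

## TABLE

**Table 1.** Intervals that contain an exact level for every field with $\delta\le1/60$. Masses are in MeV, and endpoints are rounded outward. The assignments and measured masses are those quoted in [1].

| Point | $F_q$ | Formula (1) | Guaranteed interval | Assigned baryon |
|---|---|---|---|---|
| $P$ | 3/4 | 1209 | 1147–1290 | $\Sigma(1193)$ |
| $H$ | 1 | 1299 | 1216–1406 | $\Xi(1318)$ |
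| $N$ | 3/2 | 1479 | 1355–1640 | $\Xi(1530)$ |
| $\Gamma$ | 2 | 1659 | 1494–1873 | $\Omega(1672)$ |
| $\Gamma$ | 4 | 2379 | 2049–2806 | $\Lambda_c(2285)$ |
| $N$ | 9/2 | 2559 | 2188–3040 | predicted $\Lambda$ |
| $N$ | 25/2 | 5439 | 4409–6774 | $\Lambda_b(5641)$ |
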